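\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ba}{\bar\partial}

\begin{document}

\title[Holomorphic vector bundles on loop spaces]
{Holomorphic vector bundles on the loop space of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop space, holomorphic vector bundle, GAGA, jet space}
\subjclass{58B12, 32L05, 58D15}

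\begin{abstract}
The smooth loops in the projective space $\bP_n$ form an infinite
dimensional complex manifold. For $n\ge 2$ we describe all
holomorphic vector bundles of finite rank on it, with no assumption
of invariance. Each is the pull back of an algebraic vector bundle on
a finite product of jet spaces of $\bP_n$, twisted by a
representation of the loop group $L\bC^{\ast}$. We deduce this from
a GAGA theorem, which also holds for $C^k$ and Sobolev loops, and for
loops in Grassmannians and in a class of toric manifolds. On the loop
space of the Riemann sphere the description fails.
\end{abstract}
\maketitle

\section{Introduction}

The loops of class $C^k$ $(1\le k\le\infty)$ or $W^{k,p}$
$(1\le k,p<\infty)$ in a finite dimensional complex manifold $M$
form a complex Banach or Fr\'echet manifold $LM$, see \cite{l2}. We
write $L_\infty M$ for the space of $C^\infty$ loops. Our subject is
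the classification of holomorphic vector bundles on $LM$, first of
all when $M$ is a projective space. All vector bundles in this paper
have finite rank.

Interest in such bundles goes back to Witten \cite{w} and to Millson
and Zombro \cite{mz}. Zhang \cite{z1} proved that the line bundles on
$L\bP_1$ invariant under the loop group of $PGL(2,\bC)$ are those
associated with the characters of $L\bC^{\ast}$, and that their
sections are polynomials in finitely many derivatives of the loop at
finitely many points. The whole Picard group of $L\bP_1$ was then
computed in \cite{lz,z2}. Related work concerns holomorphic functions
and tensors \cite{l2,ls}, projective embeddings \cite{ai}, the
automorphisms of $L\bP_n$ \cite{z3}, and sections of homogeneous
bundles \cite{mns,ns}. For arbitrary bundles of higher rank there are
classification theorems on other infinite dimensional manifolds. On
infinite projective spaces they split, by Barth--Van de Ven \cite{bv}
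and Tyurin \cite{t}, and by Lempert \cite{l1} in the analytic
setting; see \cite{dp} for Grassmannians. To our knowledge no such
classification has been obtained for the loop space of a projective
manifold.

We begin with a construction of bundles. For a nonempty finite set
$A\subset S^1$ and an integer $\nu\ge0$, let $J_A^\nu M$ be the
manifold of $\nu$-jets of loops along $A$, and let
$j_A^\nu:L_\infty M\to J_A^\nu M$ be the natural map. The manifold
$J_A^\nu\bP_n$ is a finite dimensional algebraic variety. Let $F$ be
an algebraic vector bundle on it, $B$ a finite dimensional
commutative algebra of algebraic endomorphisms of $F$, and
$\psi:L_\infty\bC^{\ast}\to B^{\ast}$ a holomorphic homomorphism into
the units of $B$. Pull $F$ back to
$L_\infty(\bC^{n+1}\setminus\{0\})$, and identify $(x,f)$ with
$(hx,\psi(h)f)$ for $h\in L_\infty\bC^{\ast}$. The result is a bundle
$F_\psi$ on $L_\infty\bP_n$. If $B=\bC$, then
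$F_\psi=\Lambda_\psi\otimes(j_A^\nu)^{\ast}F$, where $\Lambda_\psi$
is the line bundle associated with the character $\psi$. A bundle is
called simple if its only endomorphisms are the scalars.

\begin{thm}\label{main}
Let $n\ge2$ and let $E$ be a holomorphic vector bundle on
$L_\infty\bP_n$.
\begin{enumerate}
\item[\textup{(1)}] $E\cong F_\psi$ for some $A$, $\nu$, $F$, $B$
and $\psi$ as above.
\item[\textup{(2)}] If $E$ is simple, then
$E\cong\Lambda_\psi\otimes(j_A^\nu)^{\ast}F$, with $\psi$ a character
and $F$ algebraic.
\end{enumerate}
\end{thm}

Thus, up to a commutative twist, a holomorphic bundle sees only
finitely many derivatives of a loop at finitely many points, and it
depends on them algebraically.

Our method applies to a wider class of targets. Let $V=\bC^m$, let
$\Sigma\subset V$ be an algebraic subset, and let $H\subset GL(V)$ be
a connected closed complex subgroup for which $V\setminus\Sigma$ is a
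holomorphic principal $H$-bundle over a manifold $M$. We call $M$ a
\emph{linear quotient} if $\Sigma$ has codimension at least three and
the center of $H$ contains the transformations
\begin{equation}\label{weights}
\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_m}z_m),\qquad
\lambda\in\bC^{\ast},
\end{equation}
for some positive integers $w_i$. Examples are:
\begin{itemize}
\item $\bP_n$ for $n\ge2$, and every Grassmannian other than $\bP_1$;
\item the manifolds of partial flags whose largest subspace has
codimension at least two (here $V$ is a space of matrices and $H$ is
parabolic);
\item the smooth complete toric varieties all of whose primitive
collections have at least three elements, see \cite{c};
\item products of the above.
\end{itemize}
The open set $U=L(V\setminus\Sigma)\subset LV$ is a principal
$LH$-bundle over $LM$. A finite dimensional holomorphic
representation $\varphi:LH\to GL(W)$ therefore has an associated
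bundle $\Lambda_\varphi=(U\times W)/LH$.

\begin{thm}\label{pres}
Let $M$ be a linear quotient and $E$ a holomorphic vector bundle on
$L_\infty M$. There is an exact sequence
$$\Lambda_{\varphi'}\stackrel{\Phi}{\longrightarrow}\Lambda_\varphi
\longrightarrow E\longrightarrow0,$$
where $\varphi$, $\varphi'$ are finite dimensional holomorphic
representations of $L_\infty H$, and the entries of the matrix
$\Phi(x)$, $x\in U$, are polynomials in finitely many derivatives
$x_i^{(\nu)}(t_j)$.
\end{thm}

Both theorems rest on the following analog of Serre's GAGA theorem
\cite{se}, which holds in every regularity class. Let
$\cP=\bigoplus_{k\ge0}\cP_k$ be the algebra of continuous polynomials
on $LV$, graded by the action (\ref{weights}). We denote the pull
back of $E\to LM$ to $U$ again by $E$, so that $E_{hx}=E_x$ for
$h\in LH$. Put
$$N_d(E)=\{s\in H^0(U,E): s(\lambda\cdot x)=\lambda^ds(x),\
\lambda\in\bC^{\ast}\},\qquad N(E)=\bigoplus_{d\in\bZ}N_d(E).$$
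For $x\in U$ let $\mathfrak m_x\subset\cP$ be the ideal of
polynomials vanishing at $x$.

\begin{thm}\label{gaga}
Let $M$ be a linear quotient and $E$ a holomorphic vector bundle on
$LM$. Then $N(E)$ is a finitely presented $\cP$-module, and
evaluation $N(E)/\mathfrak m_xN(E)\to E_x$ is bijective for every
$x\in U$. In particular, over $U$ the bundle $E$ is the cokernel of a
matrix of continuous polynomials.
\end{thm}

\begin{cor}\label{cor}
In every regularity class the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $M$ is a linear quotient, every holomorphic
vector bundle on $LM$ has a finite dimensional space of sections.
\item[\textup{(2)}] If $n\ge2$ and $E\to L\bP_n$ is isomorphic to its
pull back by every rotation of $S^1$, then $E\cong\Lambda_\varphi$
for a representation $\varphi$ that is unipotent on the identity
component of $L\bC^{\ast}$. The restriction of $E$ to the point loops
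is trivial.
\end{enumerate}
\end{cor}

The condition on the codimension of $\Sigma$ cannot be relaxed. By
\cite{z2} there are line bundles on $L_\infty\bP_1$ that do not come
from characters. We show that Theorem \ref{main}(2) fails for $n=1$
even if all such line bundles are allowed and algebraicity is
dropped.

\begin{thm}\label{sphere}
On $L_\infty\bP_1$ there is a simple holomorphic bundle of rank two
that is not isomorphic to $\Lambda\otimes(j_A^\nu)^{\ast}F$ for any
$A$ and $\nu$, any holomorphic line bundle $\Lambda$, and any
holomorphic bundle $F$ on $J_A^\nu\bP_1$.
\end{thm}

In finite dimensions, codimension three is the familiar threshold for
extending vector bundles as coherent sheaves, see \cite{si}. We do
not use those extension theorems. Section 2 shows that a homogeneous
section defined near one projective line continues to all of $U$. In
Section 3 we produce such sections from the projective planes through
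a fixed line, and prove Theorem \ref{gaga}. In Section 4 division of
distributions replaces the generators of $N(E)$ by ones that span a
finite dimensional representation of the loop group. This gives
Theorems \ref{main} and \ref{pres}, and it is the step that requires
$C^\infty$ loops. Theorem \ref{sphere} is proved in Section 5.

We do not know whether the analog of Theorem \ref{pres} holds for all
flag manifolds without a factor $\bP_1$, for instance for the
manifold of full flags in $\bC^3$.

\section{Continuation of homogeneous sections}

The regularity class is fixed and arbitrary in Sections 2 and 3. A
map is holomorphic if it is continuous and, in local charts,
holomorphic on affine lines. We identify $V$ with the constant loops
in $LV$.

In this section and in Proposition \ref{span} we assume that all
$w_i=1$. We use only that $\Sigma\ni0$ is an algebraic cone of
codimension at least three, and that $E$ is pulled back from
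$U/\bC^{\ast}$. A finite dimensional subspace $\Pi\subset LV$ will be
called \emph{admissible} if $\Pi\setminus\{0\}\subset U$. Then $E$
induces a bundle on $\bP(\Pi)$, and sections of its twist $E(d)$ are
sections of $E$ over $\Pi\setminus\{0\}$ that are homogeneous of
degree $d$.

\begin{lemma}\label{general}
If $y,p_1,p_2\in LV$, then $y+v+\bC p_1+\bC p_2\subset U$ for almost
every $v\in V$.
\end{lemma}

\begin{proof}
The exceptional $v$ are of the form
$\sigma-y(t)-\mu_1p_1(t)-\mu_2p_2(t)$, with $\sigma\in\Sigma$,
$t\in S^1$ and $\mu_1,\mu_2\in\bC$. The curve $(y,p_1,p_2)$ is
rectifiable, so it has a Lipschitz parametrization. Hence the
exceptional set is a countable union of locally Lipschitz images of
manifolds of real dimension at most $(2m-6)+1+4<2m$.
\end{proof}

For $p\in U$ put $U_p=\{y\in LV:y+\bC p\subset U\}$. Thus $y\in U_p$
precisely when $p$ and $y$ span a two dimensional admissible
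subspace. The set $U_p$ is open, by compactness of the projective
line. Given $p,p'\in U$ and $y_0,y_1\in LV$, Lemma \ref{general}
shows that for almost every $v$ the complex line through $y_0+v$ and
$y_1+v$ lies in $U_p\cap U_{p'}$. It follows that $U_p\cap U_{p'}$,
$U_p$ and $U$ are connected and dense in $LV$.

\begin{prop}\label{functions}
A holomorphic function $f$ on $U$ that is homogeneous of degree $d$
is the restriction of an element of $\cP_d$. If $d<0$, it is zero.
\end{prop}

\begin{proof}
Fix $p\in U$. For $y\in U_p$ the restriction of $f$ to the span of
$p$ and $y$ is a polynomial of degree $d$, or zero. So the terms of
degree $>d$ in the Taylor series of $f$ at $p$ vanish on the dense
set $U_p$, and hence everywhere. Thus $f$ agrees with a continuous
polynomial near $p$, and therefore on the connected set $U$.
\end{proof}

The next proof uses the rational curves through a fixed point, as
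does \cite[Proposition 2.3]{z1}.

\begin{prop}\label{continue}
Let $\Pi$ be a two dimensional admissible subspace, and let
$\cN\subset U$ be an open cone containing $\Pi\setminus\{0\}$. If
$s\in H^0(\cN,E)$ is homogeneous of degree $d$, then some element of
$N_d(E)$ agrees with $s$ near $\Pi\setminus\{0\}$.
\end{prop}

\begin{proof}
Choose a basis of $\Pi$, and neighborhoods $O_1$, $O_2$ of its two
vectors, so that $ap+by\in\cN$ whenever $p\in O_1$, $y\in O_2$ and
$(a,b)\ne(0,0)$. Fix $p\in O_1$. For $y\in U_p$ the section
$\mu\mapsto s(y+\mu p)$ is defined for large $|\mu|$, locally
uniformly in $y$, because $y+\mu p=\mu(p+y/\mu)$. Call $y$
\emph{regular} if this section continues to a holomorphic section
$\sigma_y(\mu)\in E_{y+\mu p}$, $\mu\in\bC$. The points of $O_2$ are
regular.

Let $\zeta\mapsto y(\zeta)$ be a complex affine line in $U_p$ that
meets $O_2$. The pull back of $E$ by
$(\mu,\zeta)\mapsto y(\zeta)+\mu p$ is a holomorphic bundle on
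$\bC^2$, hence trivial. In a trivialization, the coefficients of the
negative powers of $\mu$ in the Laurent series of
$s(y(\zeta)+\mu p)$ are entire in $\zeta$. They vanish on an open
set, hence identically. So all points of the line are regular. By the
remarks after Lemma \ref{general}, regular points are dense in $U_p$.

Next let regular points $y_i$ tend to $y\in U_p$. Choose $C>1$ so that
$y'+\mu p\in\cN$ for $|\mu|\ge C-1$ and $y'$ near $y$. Fix a
continuous hermitian metric on $E$, and let $c_i$ be the maximum of
$|\sigma_{y_i}|$ on the disc $|\mu|\le C$. Suppose $c_i\to\infty$
along a subsequence. Montel's theorem, applied in finitely many local
trivializations, shows that a further subsequence of
$\sigma_{y_i}/c_i$ converges on $|\mu|<C$ to a holomorphic section
along $y+\mu p$. The limit has norm one at some point of
$|\mu|\le C-1$ and vanishes on $C-1<|\mu|<C$, which is impossible.
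Hence the $c_i$ are bounded. By Montel's theorem again, $y$ is regular
and $\sigma_{y_i}\to\sigma_y$ locally uniformly.

Thus every $y\in U_p$ is regular, and $s_p(y)=\sigma_y(0)$ is a
continuous section over $U_p$. If $y(\zeta)$ runs through a small
affine disc in $U_p$, trivialize the pull back of $E$ to the product
of $\bC$ with this disc. Cauchy's formula on a large circle
$|\mu|=C$ then shows that $s_p(y(\zeta))$ is holomorphic in $\zeta$.
So $s_p$ is holomorphic, and $s_p=s$ on $O_2$.

The sections $s_p$, $p\in O_1$, agree on the overlaps of their
domains, since these are connected and contain $O_2$. The domains
cover $U$: given $y\in U$, Lemma \ref{general} provides $p\in O_1$
with $p+\bC y\subset U$, and then $y\in U_p$. We obtain a holomorphic
section over $U$ equal to $s$ on $O_2$. By the identity theorem it is
homogeneous of degree $d$ and equals $s$ near $\Pi\setminus\{0\}$.
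\end{proof}

\section{Proof of Theorem \ref{gaga}}

The main point is the existence of sections. We take a line $\ell$ in
$U/\bC^{\ast}$ and consider the planes through it. A section of
$E(d)$ on such a plane is the same as a formal section along $\ell$,
as in Grothendieck's Lefschetz theory. Formal sections are the
solutions of a linear system with finitely many unknowns, and the
coefficients of the system are polynomials in the direction of the
plane. Cramer's rule then selects solutions for all directions at
once.

\begin{prop}\label{span}
If all $w_i=1$, then for every $x\in U$ the values $s(x)$,
$s\in N(E)$, span $E_x$.
\end{prop}

\begin{proof}
i) The equation near a line. By Lemma \ref{general} there are
$p_1,p_2$ with $p_1+\bC x\subset U$ and
$p_2+\bC p_1+\bC x\subset U$. Let $\Pi=\bC p_1+\bC p_2$ and
$\ell=\bP(\Pi)$, and choose a closed complement $Y\ni x$ of $\Pi$ in
$LV$. For $y\in Y\setminus\{0\}$ put $\Pi_y=\Pi\oplus\bC y$. Then
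$\Pi_x$ is admissible. Fix $d$ so that $E(d)$ is generated by its
sections on the plane $\bP(\Pi_x)$ and has no higher cohomology
there. Fix hermitian metrics on $\Pi$ and on $E|_\ell$.

For a small open, convex, balanced neighborhood $\Omega$ of $0$ in
$Y$, the cone
$$\cN=\{z+y:z\in\Pi\setminus\{0\},\ y\in|z|\Omega\}$$
lies in $U$. It projects to $\ell$ by $\pi(z+y)=[z]$. After shrinking
$\Omega$ we can find a finite open cover $\{\ell_i\}$ of $\ell$ and
$\bC^{\ast}$-invariant holomorphic isomorphisms
$\gamma_i:E\to\pi^{\ast}(E|_\ell)$ over $\pi^{-1}\ell_i$ that are the
identity when $y=0$. Let $\{\chi_i\}$ be a smooth partition of unity
subordinate to the cover. Shrink $\Omega$ again so that
$|\gamma_j\gamma_i^{-1}-1|<1/2$ over
$\mathrm{supp}\,\chi_i\cap\mathrm{supp}\,\chi_j$. Then
$\gamma=\sum\chi_i\gamma_i$ is invertible, smooth in $z$ and
holomorphic in $y$. A section $s$ is holomorphic precisely when
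$f=\gamma s$ is holomorphic in $y$ and satisfies
\begin{equation}\label{dbar}
\ba_zf=\omega f,\qquad\text{where }\
\omega=\sum_i\ba\chi_i\,\gamma_i\gamma^{-1}.
\end{equation}
The form $\omega$ is bounded and vanishes when $y=0$. Expand it in
homogeneous polynomials in $y$, as $\omega=\sum_{l\ge1}\omega_l(y)$.
For each $y\in Y$, $\omega_l(y)$ is a smooth $(0,1)$-form on $\ell$
with values in $(\End\,E)(-l)$. If $\|\cdot\|$ is the seminorm on $Y$
with unit ball $\Omega$, Cauchy's estimate gives
\begin{equation}\label{cauchy}
\sup_\ell|\omega_l(y)|\le C\|y\|^l.
\end{equation}

ii) Formal solutions. Given $y\in Y$, consider the equations
\begin{equation}\label{formal}
\ba f_k=\sum_{l=1}^k\omega_l(y)f_{k-l},\qquad
f_k\in C^\infty(\ell,E(d-k)),\quad k=0,1,\dots.
\end{equation}
On $(0,1)$-forms with values in $E(d-k)$, let $\mathrm{pr}_k$ be the
orthogonal projection to the harmonic forms. Let $G_k\alpha$ be the
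solution of $\ba f=\alpha-\mathrm{pr}_k\alpha$ with least $L^2$ norm.
The curvature of $E(d-k)$ tends to $-\infty$ as $k\to\infty$. So the
Bochner--Kodaira identity gives
$\|f\|_{L^2}\le\|\ba f\|_{L^2}$ for all smooth sections $f$ when $k$
is large. Hence the operators $G_k$ are uniformly bounded in $L^2$,
and the graded space
$$\mathcal S=\bigoplus_{k\ge0}H^0(\ell,E(d-k))$$
is finite dimensional. For $v=(v_k)\in\mathcal S$ define recursively
$$f_k(y,v)=v_k+G_k\sum_{l=1}^k\omega_l(y)f_{k-l}(y,v).$$
Every solution of (\ref{formal}) has this form, with a unique $v$.
The sequence $f_k(y,v)$ is a solution if and only if
\begin{equation}\label{obstruction}
\mathrm{pr}_k\sum_{l=1}^k\omega_l(y)f_{k-l}(y,v)=0\qquad
\text{for all }k.
\end{equation}
Suppose $v$ has pure grade $j$. Then $f_k(y,v)=0$ for $k<j$. For
$k\ge j$ it is a homogeneous polynomial of degree $k-j$ in $y$, and
(\ref{cauchy}) gives by induction
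\begin{equation}\label{estimate}
\|f_k(y,v)\|_{L^2}\le(C_1\|y\|)^{k-j}\|v\|_{L^2},
\end{equation}
with $C_1$ independent of $k$.

Choose bases in the summands of $\mathcal S$ and in the spaces of
harmonic forms. Then (\ref{obstruction}) becomes a linear system
$O(y)v=0$, with finitely many columns and countably many rows. Give
each row and column the grade $k$ of the space it comes from. The
entry in a row of grade $k$ and a column of grade $j$ is a continuous
homogeneous polynomial on $Y$ of degree $k-j$, and is zero if $k<j$.

Suppose $\Pi_y$ is admissible. The formula
$(\gamma\sigma)(z+\tau y)=\sum_k\tau^kf_k(z)$ identifies the solutions
of (\ref{formal}) with the formal sections $\sigma$ of $E(d)$ along
$\ell$ in $\bP(\Pi_y)$. On this plane $H^0(E(d-k))=H^1(E(d-k))=0$ for
large $k$, by Serre duality and vanishing. Since the ideal sheaf of
$\ell$ is $\co(-1)$, every formal section comes from a unique global
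one. Thus
\begin{equation}\label{kernel}
\ker O(y)\cong H^0(\bP(\Pi_y),E(d)).
\end{equation}

iii) Polynomial solutions. Let $\varrho$ be the rank of $O(x)$, and
let $y\in Y$. For small $\zeta\in\bC$ the subspace $\Pi_{x+\zeta y}$
is admissible. By semicontinuity $E(d)$ has no higher cohomology on
the corresponding plane, so the dimension of its space of sections
does not depend on $\zeta$. By (\ref{kernel}), $O(x+\zeta y)$ has rank
$\varrho$. Hence all minors of $O$ of size $\varrho+1$ vanish
identically on $Y$.

Fix a nonsingular $\varrho\times\varrho$ submatrix of $O(x)$ and
adjoin one more column to it. Take the signed maximal minors of the
corresponding $\varrho\times(\varrho+1)$ submatrix of $O(y)$, and
complete them by zeros to a vector $v(y)\in\mathcal S$. (If
$\varrho=0$, this is the basis vector of the adjoined column.) Since
the larger minors vanish, $O(y)v(y)=0$ for all $y\in Y$. As the
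adjoined column varies, the vectors $v(x)$ form a basis of
$\ker O(x)$.

Fix one such $v(y)$. Counting degrees in the minors, we find an
integer $e$ such that the component $v_j(y)$ is a homogeneous
polynomial of degree $j+e$ for every $j$; it is zero if $j+e<0$. So
$f_k(y,v(y))$ is homogeneous of degree $k+e$ in $y$, and of degree
$d-k$ as a function of $z\in\Pi\setminus\{0\}$. By (\ref{estimate}),
its $L^2$ norm is at most $C_22^{-k}$ for $y$ in an open balanced
neighborhood $\Omega'\subset\Omega$ of $0$. Therefore
$$f(z+y)=\sum_{k\ge0}f_k(y,v(y))(z),\qquad y\in|z|\Omega',$$
converges locally in $L^2$ in the variable $z$, and depends
holomorphically on $y$. It is homogeneous of degree $d+e$, and by
(\ref{formal}) it satisfies (\ref{dbar}) in the sense of
distributions. So $s=\gamma^{-1}f$ is holomorphic in $z$, and by the
mean value property it is jointly holomorphic.

By Proposition \ref{continue}, $s$ continues to an element of
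$N_{d+e}(E)$. Let $\sigma$ be the section of $E(d)$ on $\bP(\Pi_x)$
that corresponds to $v(x)$ under (\ref{kernel}). By construction
$$s(z+\tau x)=\tau^e\sigma(z+\tau x)$$
for $z\neq0$ and small $\tau\ne0$. By the identity theorem this holds
for all $z\in\Pi$ and $\tau\ne0$. In particular $s(x)=\sigma(x)$. The
sections $\sigma$ so obtained span $H^0(\bP(\Pi_x),E(d))$, so their
values span $E_x$.
\end{proof}

From now on the weights $w_i$ are arbitrary.

\begin{prop}\label{weighted}
For every linear quotient $N(\co)=\cP$, and the values of the
elements of $N(E)$ span every fiber of $E\to U$.
\end{prop}

\begin{proof}
Let $V'=\bigoplus_i\bC^{w_i}$, and let $\kappa:V'\to V$ multiply the
coordinates within each summand. It has the right inverse $\iota$
whose $i$-th component is $(z_i,1,\dots,1)$. We have
$\kappa(\lambda z')=\lambda\cdot\kappa(z')$, and all fibers of
$\kappa$ have the same dimension. So $\Sigma'=\kappa^{-1}\Sigma$ is an
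algebraic cone of codimension at least three, and Propositions
\ref{functions} and \ref{span} apply on $L(V'\setminus\Sigma')$.

If $f\in N_d(\co)$, then $f\circ\kappa$ is a polynomial, and so is
$f=f\circ\kappa\circ\iota$. Likewise, composing sections of the pull
back of $E$ with $\iota$, we get sections $s\in H^0(U,E)$ that span
every fiber. The coefficients of the Laurent series
$s(\lambda\cdot x)=\sum_d\lambda^ds_d(x)$ satisfy $s_d\in N_d(E)$, and
they still span every fiber.
\end{proof}

We shall use a theorem of Erman, Sam and Snowden
\cite[Theorem 2.2]{ess}. Let $R=\bigoplus_{k\ge0}R_k$ be a
commutative graded algebra with $R_0=\bC$. Suppose that for each
nonzero homogeneous $f$ of positive degree there is a homogeneous
derivation $\partial$ of negative degree with $\partial f\ne0$. Then
$R$ is a polynomial ring on a possibly infinite set of homogeneous
elements. The directional derivatives show that $\cP$ satisfies the
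hypothesis. So $\cP$ is a polynomial ring, and in particular a unique
factorization domain.

\medskip\noindent{\it Proof of Theorem \ref{gaga}.}
Let $r$ be the rank of $E$, and write $N=N(E)$ and
$N^\vee=N(E^{\ast})$. By Proposition \ref{weighted} these modules are
paired into $\cP$. Given $x\in U$, we can choose homogeneous
$s_1,\dots,s_r\in N$ and $\lambda_1,\dots,\lambda_r\in N^\vee$ so that
$\Delta=\det(\lambda_i(s_j))$ does not vanish at $x$. Cramer's rule
gives
\begin{equation}\label{cramer}
\Delta N\subset\sum_j\cP s_j,\qquad
\Delta N^\vee\subset\sum_i\cP\lambda_i.
\end{equation}
Hence $N[\Delta^{-1}]$ is free on $s_1,\dots,s_r$, and
$N/\mathfrak m_xN\to E_x$ is bijective.

Evaluation on the $s_j$ embeds $N^\vee$ in $\cP^r$. For a prime
element $q\in\cP$ the local ring $\cP_{(q)}$ is a discrete valuation
ring, so $N^\vee_{(q)}$ is finitely generated over it. Only finitely
many primes divide $\Delta$. By (\ref{cramer}) there is therefore a
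finitely generated graded submodule $N'\subset N^\vee$, containing the
$\lambda_i$, with $N'_{(q)}=N^\vee_{(q)}$ for all $q$.

We claim that the injection $N\to\Hom_{\cP}(N',\cP)$ is onto. Let
$\phi:N'\to\cP$ be a homogeneous homomorphism. There is a homogeneous
$s\in\sum\cP s_j$ with $\lambda_i(s)=\Delta\phi(\lambda_i)$ for all
$i$. Then $\lambda(s)=\Delta\phi(\lambda)$ for all $\lambda\in N'$. So
for each $\lambda\in N^\vee$ the quotient $\lambda(s)/\Delta$ lies in
every $\cP_{(q)}$, and hence in $\cP$. Since $N^\vee$ contains a
frame of $E^{\ast}$ near each point of $U$, the section $s/\Delta$ is
holomorphic on $U$. It belongs to $N$ and maps to $\phi$, as claimed.

The generators of $N'\subset\cP^r$ involve only finitely many of the
variables of the polynomial ring $\cP$. These variables generate a
Noetherian ring $R$ over which $\cP$ is free, and
$N'=N''\otimes_R\cP$ for a finitely generated $R$-module $N''$. Thus
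$N\cong\Hom_R(N'',R)\otimes_R\cP$ is finitely presented. \qed

\section{Identification of the bundles}

In this section loops are $C^\infty$, except in the proof of
Corollary \ref{cor}. The group $L\bC^{\ast}$ maps to the center of
$LH$ by (\ref{weights}). For $\rho\in L\bC$ and $s\in N(E)$ put
$$(D_\rho s)(x)=\frac{d}{d\tau}\Big|_{\tau=0}s(e^{\tau\rho}\cdot x).$$
The operators $D_\rho$ preserve degrees, and commute with each other
and with the action of $LH$. They obey the Leibniz rule with respect
to the $\cP$-module structure and to the pairing of $N(E^{\ast})$
with $N(E)$.

As in \cite[Proposition 4.2]{z1}, we describe polynomials by the
Schwartz kernel theorem \cite[Theorem 5.2.1]{ho}. For $k\ge1$ the
space $\cP_k$ is a finite direct sum over the multi-indices
$I=(i_1\le\dots\le i_l)$ with $w_{i_1}+\dots+w_{i_l}=k$. The summand
indexed by $I$ consists of the polynomials
$$\langle u,\ x_{i_1}(t_1)\cdots x_{i_l}(t_l)\rangle,$$
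where $u$ is a uniquely determined distribution on the torus $T^l$,
invariant under the permutations that fix $I$. The operator $D_\rho$
multiplies $u$ by $\sum_aw_{i_a}\rho(t_a)$.

Given an integer $K\ge1$, let $D=(D_1,\dots,D_{2K})$ be the operators
$D_\rho$ for $\rho=\cos2\pi jt$ and $\rho=\sin2\pi jt$, $1\le j\le K$.
Call a vector \emph{finite} if, for each $\mu$, it is annihilated by
a nonzero polynomial in $D_\mu$. Let
$\mathcal C=[-K,K]^{2K}\subset\bC^{2K}$.

\begin{lemma}\label{division}
Let $1\le k\le K$.
\begin{enumerate}
\item[\textup{(1)}] If $Q_1,\dots,Q_{2K}$ are nonzero polynomials in
one variable, the common kernel of the $Q_\mu(D_\mu)$ in $\cP_k$ is
finite dimensional. Its elements are given by distributions of finite
support, so they are polynomials in finitely many $x_i^{(\nu)}(t_j)$.
\item[\textup{(2)}] If a polynomial $\Theta$ on $\bC^{2K}$ has only
finitely many zeros in $\mathcal C$, then $\Theta(D)$ maps $\cP_k$
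onto itself, and its kernel consists of finite vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
On the summand indexed by $I$, $D$ is multiplication by a map
$\beta:T^l\to\mathcal C$ whose components are trigonometric
polynomials. List the function $\zeta_a=e^{2\pi it_a}$ exactly
$w_{i_a}$ times, for each $a$. The components of $\beta$ generate the
same algebra as the power sums of orders $\pm1,\dots,\pm K$ of these
$k$ functions. By Newton's identities each $\zeta_a^{\pm1}$ is
integral over this algebra. So the algebra of all trigonometric
polynomials is a finite module over it. In particular $\beta$ has
finite fibers.

(1) It follows that the $Q_\mu(\beta_\mu)$ generate an ideal of finite
codimension in the trigonometric polynomials. As these are dense in
$C^\infty(T^l)$, the distributions that vanish on the ideal form a
finite dimensional space. They are supported in the finite set where
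all $Q_\mu(\beta_\mu)$ vanish, so they are combinations of
derivatives of point masses \cite[Theorem 2.3.4]{ho}.

(2) The real analytic function $\Theta\circ\beta$ has finitely many
zeros. By \L ojasiewicz's theorem \cite{lo}, every distribution is
divisible by a real analytic function that is not identically zero on
the connected manifold $T^l$. Averaging a quotient over the
permutations that fix $I$, we obtain surjectivity. A distribution $u$
in the kernel has finite support. It is therefore annihilated by a
power of $\prod_{t\in\mathrm{supp}\,u}(\beta_\mu-\beta_\mu(t))$.
\end{proof}

\begin{prop}\label{finite}
Let $E$ be a holomorphic vector bundle on $L_\infty M$, where $M$ is a
linear quotient. Then $N(E)$ is generated over $\cP$ by a finite
dimensional, graded, $LH$-invariant subspace. Moreover
$\dim H^0(L_\infty M,E)<\infty$.
\end{prop}

\begin{proof}
Write $N=N(E)$, $N^\vee=N(E^{\ast})$ and
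$\cP_+=\bigoplus_{k\ge1}\cP_k$. By Theorem \ref{gaga}, $N/\cP_+N$ and
$N^\vee/\cP_+N^\vee$ are finite dimensional. The commuting operators
$D_\rho$ can be triangularized on each graded piece of these spaces.
Lifting the bases, in order of nondecreasing degree, we get
homogeneous generators $s_j$ of $N$ and $\lambda_j$ of $N^\vee$ with
$$D_\rho s_j\in\alpha_j(\rho)s_j+\sum_{i<j}\cP s_i,\qquad
D_\rho\lambda_j\in-\alpha_j'(\rho)\lambda_j+\sum_{i<j}\cP\lambda_i,$$
for certain linear forms $\alpha_j$, $\alpha'_j$. Choose $K$ so that
all these generators have degree less than $K/2$ in absolute value.
Let $c_j,c'_j\in\bC^{2K}$ be the vectors of values of $\alpha_j$,
$\alpha'_j$ on the $2K$ functions that define $D$. For $|d|\le K/2$
there are two finite $D$-invariant filtrations.
\begin{enumerate}
\item[(a)] The space $(\cP_+N)_d$ is filtered by the degree $d$ parts
of $\sum_{i\le j}\cP_+s_i$. Each successive quotient is zero or is a
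quotient of some $\cP_k$, $1\le k\le K$, with $D$ acting on $\cP_k$
as $D+c_j$.
\item[(b)] The space $N_d$ is filtered by the subspaces
$\{\lambda_1=\dots=\lambda_j=0\}$, the last of which is zero. The map
$s\mapsto\lambda_j(s)$ embeds the $j$-th successive quotient in some
$\cP_k$, $k\le K$, with $D$ acting on $\cP_k$ as $D+c'_j$.
\end{enumerate}
In (b) we allow $k\le0$, in which case $\dim\cP_k\le1$. By (b) and
Lemma \ref{division}(1), for any nonzero polynomials $Q_\mu$ the space
\begin{equation}\label{NQ}
\{s\in N_d:Q_\mu(D_\mu)s=0,\ 1\le\mu\le2K\}
\end{equation}
is finite dimensional. It is $LH$-invariant. Sections of $E$ over
$L_\infty M$ are elements of $N_0$ annihilated by all $D_\mu$, so the
last assertion of the proposition follows.

It remains to show that $N$ can be generated by finite vectors of the
same degrees as the $s_j$, for then they lie in a finite sum of
spaces (\ref{NQ}). For $b\in\bR^{2K}$ and $c\in\{c_j\}$ put
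$$\Theta_c(\xi)=\sum_\mu(\xi_\mu-c_\mu)^2
+i\sum_\mu b_\mu(\xi_\mu-c_\mu),$$
where $c_\mu$ now denotes the $\mu$-th coordinate of $c$. Let $c'$ be
any of the vectors $c_j$, $c'_j$. For $\xi\in c'+\mathcal C$ write
$\xi-c=u+i\eta$ with $u,\eta$ real. Then $u$ is bounded,
$\eta=\mathrm{Im}\,(c'-c)$, and
$$\mathrm{Re}\,\Theta_c(\xi)=|u|^2-|\eta|^2-b\cdot\eta.$$
Choose $b$ so that $|b\cdot\eta|$ is large for each of the finitely
many nonzero $\eta$ that occur. Then $\Theta_c$ has no zero in
$c'+\mathcal C$ if $\eta\ne0$, and at most one zero there if
$\eta=0$. So $\Theta=\prod_j\Theta_{c_j}$ has finitely many zeros in
each $c'+\mathcal C$.

Since $\Theta_{c_j}(c_j)=0$ and $D$ is triangular on $N/\cP_+N$, we
have $\Theta(D)N\subset\cP_+N$. By (a) and Lemma \ref{division}(2),
$\Theta(D)$ maps $(\cP_+N)_d$ onto itself. Hence we can subtract from
each $s_j$ an element of $\cP_+N$ of the same degree to obtain
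$\tilde s_j\in\ker\Theta(D)$. The $\tilde s_j$ generate $N$, by the
graded Nakayama lemma.

Finally, each $s\in N_d\cap\ker\Theta(D)$ is finite. Indeed, suppose
that $s$ lies in a given step of the filtration (b). By Lemma
\ref{division}(2), for each $\mu$ some nonzero polynomial in $D_\mu$
sends $s$ into the next step. The image is still in $\ker\Theta(D)$,
so after finitely many repetitions we reach zero.
\end{proof}

\noindent{\it Proof of Theorem \ref{pres}.}
Let $W\subset N(E)$ be the subspace given by Proposition
\ref{finite}, and put $(\varphi(h)s)(x)=s(h^{-1}x)$ for $h\in LH$,
$s\in W$. The representation $\varphi$ is holomorphic, because
$W^{\ast}$ is spanned by components of point evaluations. The map
$(x,s)\mapsto s(x)$ is $LH$-invariant, so it defines a morphism
$\Lambda_\varphi\to E$, which is surjective by Theorem \ref{gaga}. Its
kernel is again a holomorphic vector bundle, hence a quotient of some
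$\Lambda_{\varphi'}$, where $\varphi':LH\to GL(W')$. This gives the
exact sequence. The morphism $\Phi$ is a holomorphic map
$U\to\Hom(W',W)$ with
\begin{equation}\label{equiv}
\Phi(hx)=\varphi(h)\Phi(x)\varphi'(h)^{-1},\qquad h\in LH.
\end{equation}
In bases of weight vectors for (\ref{weights}) its entries are
homogeneous, so they lie in $\cP$ by Proposition \ref{weighted}. By
(\ref{equiv}) they span a finite dimensional space invariant under all
$D_\rho$. Lemma \ref{division}(1) now shows that they are polynomials
in finitely many $x_i^{(\nu)}(t_j)$. \qed

\medskip\noindent{\it Proof of Theorem \ref{main}.}
Apply Theorem \ref{pres} with $V=\bC^{n+1}$, $\Sigma=\{0\}$ and
$H=\bC^{\ast}$. Choose $A$ and $\nu$ so that $\Phi$ is a polynomial in
$j_A^\nu x$, and abbreviate $J=J_A^\nu$. The maps
$U\to J(V\setminus\{0\})$ and $L\bC^{\ast}\to J\bC^{\ast}$ are onto.
In particular $\Phi$ has constant rank on $J(V\setminus\{0\})$.

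Let $\cB\subset\End\,W\times\End\,W'$ be the commutative algebra
generated by the pairs $(\varphi(h),\varphi'(h))$, and let
$$\cB_0=\{(b,b')\in\cB:b\Phi=\Phi b'\}.$$
This is a subalgebra. The unit groups $\cG$ of $\cB$ and $\cG_0$ of
$\cB_0$ are connected commutative linear algebraic groups. Each is the
product of a torus and a vector group, so $\cG=\cG_0\times\cG_1$ for
an algebraic subgroup $\cG_1$. Factor accordingly
$$(\varphi,\varphi')=(\psi,\psi')\,(\varphi_1,\varphi_1').$$

The group $\cG$ acts by $(b,b')\Psi=b\Psi b'^{-1}$ on the finite
dimensional space of matrices whose entries are linear combinations of
those of $\Phi$. The stabilizer of $\Phi$ is $\cG_0$, so its orbit is
isomorphic to $\cG_1$ as a variety. By (\ref{equiv}), the point of the
orbit that corresponds to $(\varphi_1(h),\varphi'_1(h))$ is the matrix
$x\mapsto\Phi(hx)$. This matrix depends polynomially on $j_A^\nu h$.
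Therefore $\varphi_1$ and $\varphi_1'$ come from algebraic
representations of $J\bC^{\ast}$, and
$\Phi(hx)=\varphi_1(h)\Phi(x)\varphi_1'(h)^{-1}$.

Thus the cokernel of $\Phi$ is a $J\bC^{\ast}$-equivariant algebraic
vector bundle on $J(V\setminus\{0\})$. The principal
$J\bC^{\ast}$-bundle $J(V\setminus\{0\})\to J\bP_n$ is Zariski locally
trivial, so the cokernel descends to an algebraic bundle $F$ on
$J\bP_n$. The algebra $\cB_0$ acts on $F$. Let $B$ be its image in
$\End\,F$, and denote the induced homomorphism
$L\bC^{\ast}\to B^{\ast}$ again by $\psi$. Since
$\varphi=\psi\varphi_1$, we have $E\cong F_\psi$. This proves (1).

Because $B$ is commutative, it acts faithfully on $F_\psi$ by
endomorphisms. If $E$ is simple, then $B=\bC$, and (2) follows. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor}.}
(1) The space $L_\infty M$ is dense in $LM$, so restriction of
sections is injective and Proposition \ref{finite} applies.

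(2) Let $r$ be the rank of $E$ and $N=N(E)$. Take a minimal graded
presentation $\cP^b\to\cP^a\to N\to0$; its matrix has entries in
$\cP_+$. Let $\mathfrak f\subset\cP$ be the Fitting ideal generated by
the minors of size $a-r$. It is nonzero, graded and finitely
generated, and it depends only on the module $N$. So it is invariant
under $L\bC^{\ast}$ and under rotations.

The lowest nonzero piece $\mathfrak f_k$ is finite dimensional. Suppose
$k\ge1$. By Lemma \ref{division}(1), the restrictions of its elements
to smooth loops are given by distributions on $T^k$ whose supports
have a nonempty finite union. This union would be invariant under all
diagonal rotations, which is impossible. Hence $k=0$. It follows that
$a=r$, and $N$ is free.

Rotations permute the finitely many characters $\chi$ of
$L\bC^{\ast}$ that occur in $N/\cP_+N$. The circle group has no proper
subgroup of finite index, so each $\chi$ is fixed. In particular
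$\chi(e^\rho)=\exp(c\int\rho)$ for a constant $c$. Rotation by
$\theta$ multiplies the loop $e^{2\pi it}$ by the constant
$e^{2\pi i\theta}$, so $\chi$ is trivial on constants. Therefore
$c=0$, and $N$ is generated in degree zero. The space $N_0$ then has
dimension $r$, and carries a representation $\varphi$ that is
unipotent on the identity component. By Theorem \ref{gaga},
$\Lambda_\varphi\to E$ is an isomorphism. A basis of $N_0$ trivializes
$E$ on the point loops. \qed

\section{The loop space of the Riemann sphere}

The proof of Proposition \ref{span} needs projective planes in
$U/\bC^{\ast}$, and for $\bP_1$ there are none. The example below uses
the following fact: once the value of a loop at $0$ is restricted,
conditions can be imposed at a whole sequence of points that converges
to $0$.

\medskip\noindent{\it Proof of Theorem \ref{sphere}.}
Write elements of $L_\infty(\bC^2\setminus\{0\})$ as $x=(u,v)$, and
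let $t_j=2^{-j}\in\bR/\bZ$, $j\ge1$. Since $\sum t_j<\infty$, the
products
$$\varphi(h)=\frac1{h(0)^2}\prod_{j\ge1}\frac{h(t_j)}{h(0)},\qquad
g(x)=\frac1{u(0)^2}\prod_{j\ge1}\frac{u(t_j)}{u(0)}$$
converge locally uniformly, on $L_\infty\bC^{\ast}$ and on
$\{u(0)\ne0\}$ respectively. The first is a holomorphic character. The
second satisfies $g(hx)=\varphi(h)g(x)$, so it is a section of
$\Lambda_\varphi$ over $\{u(0)\ne0\}$. The differential of $\varphi$
is a distribution with infinite support, so neither $\varphi$ nor
$\varphi^{-1}$ is a finite product of evaluations. By
\cite[Theorems 1.1 and 1.2(2)]{z1},
\begin{equation}\label{nosections}
H^0(L_\infty\bP_1,\Lambda_\varphi)
=H^0(L_\infty\bP_1,\Lambda_\varphi^{-1})=0.
\end{equation}

The sets $\{u(0)\ne0\}$ and $\{v(0)\ne0\}$ cover $L_\infty\bP_1$. The
section $g\,u(0)/v(0)$ over their intersection is a \v Cech cocycle,
and it defines an extension
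$$0\longrightarrow\Lambda_\varphi\longrightarrow E\longrightarrow\co
\longrightarrow0.$$
On point loops the cocycle is $1/(uv)$, which generates
$H^1(\bP_1,\co(-2))$. So the extension does not split. By
(\ref{nosections}) an endomorphism of $E$ preserves
$\Lambda_\varphi$. Holomorphic functions on $L_\infty\bP_1$ are
constant, so it acts by scalars on $\Lambda_\varphi$ and on $\co$.
The two scalars are equal, since the extension does not split. After
subtracting this scalar we are left with a morphism
$\co\to\Lambda_\varphi$, which vanishes by (\ref{nosections}). Thus
$E$ is simple.

Suppose $E\cong\Lambda\otimes(j_A^\nu)^{\ast}F$. Let $Z$ be the
submanifold of loops that agree to infinite order with the point loop
$(1:1)$ on $A\cup\{0\}$. Then $\End\,E$ is trivial on $Z$. By
\cite[Theorem 4.2]{l2}, holomorphic functions on $Z$ are locally
constant. The extension exhibits $\Lambda_\varphi=\Hom(\co,
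\Lambda_\varphi)$ as a subbundle of $\End\,E$. So $g|_Z$ is a section
of a trivial bundle, and is locally constant. Choose $t_j\notin A$ and
a smooth function $b$ that vanishes near $A\cup\{0\}$, with
$b(t_j)=1$. The loops $(1-\tau b:1)$, $0\le\tau\le1$, form a path in
$Z$. The section $g$ is nonzero at its initial point and zero at its
end point. This is a contradiction. \qed

\end{document}
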